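\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GH}{\widehat{\mathbb{G}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LOQ}{L^1(\mathbb{G})}
\newcommand{\LTQ}{L^2(\mathbb{G})}
\newcommand{\LIQ}{L^{\infty}(\mathbb{G})}
\newcommand{\BH}{\mc{B}(H)}
\newcommand{\K}{\mc{K}}
\newcommand{\lm}{\lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\overline{\otimes}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Co-amenability and nuclearity]{Co-amenability and nuclearity for locally compact quantum groups: a short proof}
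\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Crann's theorem, which settled a conjecture of Ng--Viselter: the dual of a locally compact quantum group $\G$ is co-amenable precisely when $C_0(\GH)$ is nuclear and $\G$ is topologically inner amenable. The argument takes place in the GNS representation of an invariant state, where nuclearity and Fell absorption show directly that the co-unit is bounded. It uses no operator modules, no multiplier theory and no universal quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

Nuclearity of the reduced $C^*$-algebra $C^*_\lm(G)$ characterizes amenability among discrete groups \cite{Lance}, but not among locally compact groups. Ng \cite{Ng} showed that the missing condition is the existence of a tracial state. For a locally compact quantum group $\G$, Ng and Viselter \cite{NV} replaced the trace by a state on $C_0(\GH)$ which is invariant under conjugation by $\G$. They proved that nuclearity of $C_0(\GH)$, together with the existence of such a state, lies between co-amenability of $\GH$ and amenability of $\G$, and conjectured that it is equivalent to one of the two. Crann \cite[Theorem 4.4]{Crann} showed that it is equivalent to co-amenability of $\GH$.

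The proof in \cite{Crann} is homological. It constructs a module left inverse to the co-multiplication and uses it to average finite-rank completely positive maps into multipliers. These multipliers are then identified with functionals on the reduced $C^*$-algebra by means of Daws' theorem on completely positive multipliers \cite{Daws}, the amenability theorem of \cite{NV}, a decomposition theorem for completely bounded multipliers \cite{Crann2}, and the ideal structure of the universal measure algebra.

In this paper we prove the theorem in full generality without any of these tools. Our model is the proof of Ng's theorem by Forrest--Spronk--Wiersma \cite[\S3]{FSW}, which extends a well-known argument for discrete groups and may be paraphrased as follows. On the GNS space of a trace, $G$ acts by commuting left and right multiplications, and the product of these representations has a fixed vector. By nuclearity the product is weakly contained in their tensor product, which in turn is weakly contained in the regular representation.

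For a quantum group the invariant state is not assumed to be a trace, and the antipode may be unbounded. Our observation is that the invariance condition itself says that right multiplication by the fundamental unitary is isometric. In section 3 we show that this isometry is unitary and satisfies the required absorption identity. The theorem follows in section 4. For discrete quantum groups the theorem can also be obtained from \cite{NV} and Tomatsu's duality theorem; see \cite{AS}, where the invariant states are shown to be exactly the tracial states in that case.

\section{Preliminaries}

We use the standard leg notation, and write $\sigma$ for the flip, $M(\cdot)$ for the multiplier algebra, and $\om_{\eta,\zeta}$ for the functional $x\mapsto\la x\eta,\zeta\ra$. States, slice maps and non-degenerate representations of $C^*$-algebras are extended strictly to multiplier algebras without change of notation. A $C^*$-algebra $A$ is \emph{nuclear} if $A\ten_{\max}B=A\ten_{\min}B$ for every $C^*$-algebra $B$.

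\subsection{Locally Compact Quantum Groups} Let $\G$ be a locally compact quantum group in the sense of \cite{KV1,KV2}; our conventions are those of \cite{Crann}. The von Neumann algebra $\LIQ$ acts standardly on $\LTQ$, so every element of its predual $\LOQ$ is of the form $\om_{\eta,\zeta}$. Put $\K=\K(\LTQ)$. The co-multiplication $\Gam$ and the left fundamental unitary $W$ satisfy
\begin{equation}\label{e:W}\Gam(x)=W^*(1\ten x)W, \ \ \ W_{12}^*W_{23}W_{12}=W_{13}W_{23}, \ \ \ x\in\LIQ.\end{equation}
The right fundamental unitary $V$ satisfies $\Gam(x)=V(x\ten1)V^*$, and $\sigma V\sigma=(1\ten U)W(1\ten U^*)$ for a unitary $U$ on $\LTQ$, namely the product $\widehat{J}J$ of the modular conjugations. Thus
\begin{equation}\label{e:V}\sigma\Gam(x)\sigma=\widetilde{W}(1\ten x)\widetilde{W}^*, \ \ \ \text{where} \ \ \widetilde{W}:=(1\ten U)W(1\ten U^*).\end{equation}

The map $\lm(f)=(f\ten\id)(W)$ is multiplicative for the product $f\star g=(f\ten g)\circ\Gam$ on $\LOQ$. The norm closure of its range is a non-degenerate $C^*$-algebra on $\LTQ$, denoted throughout by
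$$A:=C_0(\GH).$$
We have $W\in M(C_0(\G)\ten_{\min}A)\subseteq M(\K\ten_{\min}A)$. Moreover $A''=L^\infty(\GH)$, and (see \cite[Proposition 3.4]{VD})
\begin{equation}\label{e:scalar}\LIQ\cap A'=\C1.\end{equation}
For $a\in A$, the operator $W(a\ten1)W^*$ is the flip of the dual co-multiplication of $a$, and lies in $M(A\ten_{\min}A)$.

\subsection{Co-amenability and Invariant States} The dual $\GH$ is \emph{co-amenable} if $L^1(\GH)$ has a bounded approximate identity. By \cite[Theorem 3.1]{BT}, this is equivalent to the existence of a \emph{co-unit}, that is, a state $\ep$ on $A$ with $(\id\ten\ep)(W)=1$. In turn, a co-unit exists if and only if
\begin{equation}\label{e:counit}|f(1)|\leq\norm{\lm(f)}, \ \ \ f\in\LOQ.\end{equation}
Indeed, the condition on $\ep$ reads $\ep(\lm(f))=f(1)$, and (\ref{e:counit}) says that this formula defines a contractive functional on $A$. Since $(f\star g)(1)=f(1)g(1)$, such a functional is a character, hence a state.

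Following \cite{Crann}, $\G$ is \emph{topologically inner amenable} if there is a state $m$ on $A$ such that
\begin{equation}\label{e:inv}m\big((f\ten\id)(W^*(1\ten a)W)\big)=f(1)m(a), \ \ \ f\in\LOQ, \ a\in A.\end{equation}
This is the invariance condition of \cite[Theorem 3.2]{NV}.

\section{Right Multiplication and Absorption}

In this section $m$ is a state on $A$ satisfying (\ref{e:inv}), and $(H,\pi,\xi)$ is its GNS construction. Put
$$Y:=(\id\ten\pi)(W)\in\LIQ\oten\pi(A)''.$$
This is a unitary, and $W_{12}^*Y_{23}W_{12}=Y_{13}Y_{23}$ by (\ref{e:W}). It represents left multiplication by $W$. We now construct the corresponding right multiplication.

\begin{prop}\label{p:X} The formula
$$X(\eta\ten\pi(a)\xi)=(1\ten\pi(a))Y(\eta\ten\xi), \ \ \ \eta\in\LTQ, \ a\in A,$$
defines an isometry $X\in\LIQ\oten\pi(A)'$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $X(\eta\ten\xi)=Y(\eta\ten\xi)$ for all $\eta\in\LTQ$;
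\item $(\Gam\ten\id)(X)=X_{23}X_{13}$;
\item $X$ is unitary.
\end{enumerate}
\end{prop}

\begin{proof} For $a,b\in A$ and $\eta,\zeta\in\LTQ$, equation (\ref{e:inv}) with $f=\om_{\eta,\zeta}$ gives
$$\la Y^*(1\ten\pi(b^*a))Y(\eta\ten\xi),\zeta\ten\xi\ra=\la\eta,\zeta\ra m(b^*a)=\la\eta\ten\pi(a)\xi,\zeta\ten\pi(b)\xi\ra.$$
Hence $X$ is a well-defined isometry on $\LTQ\ten H$. By its definition it commutes with $\LIQ'\ten1$ and with $1\ten\pi(A)$, so $X\in\LIQ\oten\pi(A)'$.

$(i)$ Let $a$ run through an approximate identity of $A$.

$(ii)$ The operators $X_{23}$ and $Y_{13}$ commute, since their only common leg lies in $\pi(A)'$ and $\pi(A)''$, respectively. For $\zeta\in\LTQ\ten\LTQ$, three applications of $(i)$ therefore give
\begin{align*}X_{23}X_{13}(\zeta\ten\xi)&=X_{23}Y_{13}(\zeta\ten\xi)=Y_{13}X_{23}(\zeta\ten\xi)=Y_{13}Y_{23}(\zeta\ten\xi)\\
&=W_{12}^*Y_{23}(W\zeta\ten\xi)=W_{12}^*X_{23}W_{12}(\zeta\ten\xi).\end{align*}
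Both $X_{23}X_{13}$ and $W_{12}^*X_{23}W_{12}=(\Gam\ten\id)(X)$ commute with $1\ten1\ten\pi(A)$. As $\xi$ is cyclic, they are equal.

$(iii)$ Write $(ii)$ as $W_{12}^*X_{23}=X_{23}X_{13}W_{12}^*$ and slice the first leg:
$$\big((f\ten\id)(W^*)\ten1\big)X=X\,(f\ten\id\ten\id)(X_{13}W_{12}^*), \ \ \ f\in\LOQ.$$
The operators $(f\ten\id)(W^*)$ are the adjoints of the elements of $\lm(\LOQ)$, so they are dense in $A$. Thus the range of $X$ is invariant under the $*$-algebra $A\ten1$, and the projection $P=XX^*\in\LIQ\oten\pi(A)'$ commutes with $A\ten 1$. By (\ref{e:scalar}), every slice $(\id\ten\om)(P)$, $\om\in\BH_*$, is a scalar, so $P=1\ten p$ with $p\in\pi(A)'$. In particular, $P$ commutes with $Y$. Since $Y(\eta\ten\xi)$ lies in the range of $X$ by $(i)$,
$$Y(\eta\ten p\xi)=PY(\eta\ten\xi)=Y(\eta\ten\xi), \ \ \ \eta\in\LTQ.$$
Hence $p\xi=\xi$, and $p=1$ by cyclicity.
\end{proof}

The next statement is a form of Fell's absorption principle (cf. \cite{BS}).

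\begin{cor}\label{c:Fell} $\norm{(f\ten\id\ten\id)(X_{13}^*W_{12})}=\norm{\lm(f)}$ for every $f\in\LOQ$.\end{cor}

\begin{proof} Flipping the first two legs in Proposition \ref{p:X} $(ii)$ and using (\ref{e:V}), we obtain $\widetilde{W}_{12}X_{23}\widetilde{W}_{12}^*=X_{13}X_{23}$. Since $X$ is unitary, this rearranges to
$$X_{13}^*\widetilde{W}_{12}=X_{23}\widetilde{W}_{12}X_{23}^*.$$
Slicing the first leg by $f$ gives
$$(U\ten1)\big((f\ten\id\ten\id)(X_{13}^*W_{12})\big)(U^*\ten1)=X(U\lm(f)U^*\ten1)X^*,$$
and the claim follows on taking norms.
\end{proof}

\begin{remark} For a locally compact group, $X(s)\pi(a)\xi=\pi(a)\pi(s)\xi$, and $X^*Y$ is the conjugation representation on $H$. In general, $Y^*X$ is given by the usual formula for the implementation of an action preserving a state (cf. \cite{Vaes}). Part $(iii)$ of Proposition \ref{p:X} is an instance of the theorem of Brannan--Daws--Samei \cite[\S4.4]{BDS} that isometric co-representations are unitary; here the cyclic vector allows the direct argument given above.\end{remark}

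\section{Nuclearity and Co-amenability}

We state the theorem with the roles of $\G$ and $\GH$ as in \cite{NV}. Interchanging them by Pontrjagin duality gives the formulation in \cite[Theorem 4.4]{Crann}.

\begin{thm}[Crann]\label{t:main} The following are equivalent for a locally compact quantum group $\G$:
\begin{enumerate}[label=(\roman*)]
\item $C_0(\GH)$ is nuclear and $\G$ is topologically inner amenable;
\item $\GH$ is co-amenable.
\end{enumerate}
\end{thm}

\begin{proof} $(i)\Rightarrow(ii)$: Choose a state satisfying (\ref{e:inv}) and keep the notation of section 3. By nuclearity, $a\ten b\mapsto\pi(a)b$ extends to a $*$-homomorphism $A\ten_{\min}\pi(A)'\rightarrow\BH$. We claim that
\begin{equation}\label{e:min}\norm{(\om\ten\id)\big(X^*(\id\ten\pi)(T)\big)}\leq\norm{(\om\ten\id\ten\id)(X_{13}^*T_{12})}\end{equation}
for all $T\in\K\ten_{\min}A$ and $\om\in\mc{B}(\LTQ)_*$. Both sides are norm continuous in $T$, so we may take $T$ to be a finite sum $\sum_jk_j\ten a_j$. With $b_j=(\om\ten\id)(X^*(k_j\ten1))\in\pi(A)'$, the claim reads $\norm{\sum_j\pi(a_j)b_j}\leq\norm{\sum_ja_j\ten b_j}_{\min}$, which holds because $*$-homomorphisms are contractive.

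Given $f\in\LOQ$, write $f$ as the restriction of $\om=\om_{\eta,\zeta}$ and choose $k\in\K$ with $k\eta=\eta$. For $a\in A$ we have $T:=W(k\ten a)\in\K\ten_{\min}A$, so (\ref{e:min}) and Corollary \ref{c:Fell} yield
$$\norm{(f\ten\id)(X^*Y)\,\pi(a)}\leq\norm{(f\ten\id\ten\id)(X_{13}^*W_{12})\,(a\ten1)}\leq\norm{\lm(f)}\norm{a}.$$
Letting $a$ run through a contractive approximate identity, we get $\norm{(f\ten\id)(X^*Y)\xi}\leq\norm{\lm(f)}$. But $X^*Y$ fixes $\eta\ten\xi$ by Proposition \ref{p:X} $(i)$, so $(f\ten\id)(X^*Y)\xi=f(1)\xi$. This proves (\ref{e:counit}), and $\GH$ is co-amenable.

$(ii)\Rightarrow(i)$: This direction is in \cite{BT,NV}; we give a standard direct argument. Let $\ep$ be the co-unit. As $\ep$ is a character, $\id\ten\ep$ is a $*$-homomorphism sending $W$ to $1$, so $m=\ep$ satisfies (\ref{e:inv}). Also,
\begin{equation}\label{e:eps}(\ep\ten\id)(W(a\ten1)W^*)=a, \ \ \ a\in A.\end{equation}
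For $a=\lm(f)$ this follows by applying $f\ten\ep\ten\id$ to $W_{23}W_{12}W_{23}^*=W_{12}W_{13}$, and it extends to $A$ by density.

Now let $B$ be a $C^*$-algebra, let $\pi$ and $\rho$ be commuting non-degenerate representations of $A$ and $B$ on a Hilbert space $H$, and put $Y=(\id\ten\pi)(W)$. For $a\in A$ and $b\in B$, the operator
$$Y(a\ten\rho(b))Y^*=(\id\ten\pi)(W(a\ten1)W^*)\,(1\ten\rho(b))$$
lies in $M(A\ten_{\min}\K(H))$, and by (\ref{e:eps}) the $*$-homomorphism $\ep\ten\id$ sends it to $\pi(a)\rho(b)$. Hence, for finite sums,
$$\Big\|\sum_j\pi(a_j)\rho(b_j)\Big\|\leq\Big\|Y\Big(\sum_ja_j\ten\rho(b_j)\Big)Y^*\Big\|\leq\Big\|\sum_ja_j\ten b_j\Big\|_{\min}.$$
Thus $A\ten_{\max}B=A\ten_{\min}B$, and $A$ is nuclear.
\end{proof}

When the scaling group of $\G$ is trivial, every tracial state on $A$ satisfies (\ref{e:inv}) by \cite[Proposition 3.6]{NV}. Since a co-unit is tracial, we also recover the extension of Ng's theorem obtained in \cite{Crann}.

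\begin{cor} If $\G$ has trivial scaling group, in particular if it is a Kac algebra, then $\GH$ is co-amenable exactly when $C_0(\GH)$ is a nuclear $C^*$-algebra with a tracial state.\end{cor}

\end{document}
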